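# A short proof that separable face instances have flow-cut gap at most 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar (2020) proved that a planar multicommodity flow instance has flow-cut gap at most 3 if every demand lies on a face and, on each face, the sources occupy one segment of the boundary and the sinks the rest. We give a short proof. One uncrossing lemma is applied to two orientations of the demands, and the two results are combined by a single shortest-path inequality. The proof needs no classification of cuts and does not use the Okamura–Seymour theorem.

## 1. Introduction

Let $G=(V,E)$ be a connected plane graph with capacities $c:E\to\mathbb Z_{\ge0}$. Let $H$ be a multiset of pairs of vertices, called *demands*, each of value 1. Integer demands are represented by parallel copies; for real data see Section 4.

We say that $H$ is *routable* in $c$ if one unit of fractional flow can be sent between the ends of every demand simultaneously, with total flow at most $c(e)$ on each edge $e$.

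For $X\subseteq V$, let $\operatorname{cap}(X)$ be the total capacity of the edges with exactly one end in $X$. Let $\operatorname{dem}_H(X)$ be the number of demands with exactly one end in $X$. The *cut condition* says that $\operatorname{dem}_H(X)\le\operatorname{cap}(X)$ for all $X$.

In a *face instance*, each demand is assigned to a face whose boundary contains both of its ends. We write $H_F$ for the demands assigned to the face $F$. Each end of each demand counts as a separate *terminal*, even if several lie at the same vertex. The terminals of $H_F$ are ordered cyclically along the boundary of $F$, with ties broken arbitrarily.

The instance is *separable* if the boundary of each face $F$ has a segment containing exactly one end of each demand of $H_F$. The terminals of $H_F$ can then be listed in cyclic order as

$$
s_1,s_2,\dots,s_k,\;t_k,\dots,t_2,t_1, \tag{1}
$$

where $k=|H_F|$ and each demand joins some $s_i$ to some $t_j$. The indices record position only, so $s_it_i$ need not be a demand.

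> **Theorem (Kumar [2]).** If a separable face instance satisfies the cut condition, then it is routable in $3c$. That is, its flow-cut gap is at most 3.

### Previous results

The cut condition suffices for routability when $G+H$ is planar (Seymour [9]), and when all terminals lie on one face (Okamura and Seymour [5]). It does not suffice for separable face instances: the $K_{2,3}$ example of [5] has gap $4/3$.

For arbitrary face instances with at most $t$ terminal vertices per face, Naves and Weibel [4] proved the upper bound $2\lceil\log_2t\rceil+2$. Kumar [3] later obtained a constant bound through $L_1$ embeddings. A 2026 preprint of OpenAI [7] announces a constant bound for all planar instances. These last two results are stated with unspecified constants. To my knowledge, 3 is still the best bound for separable instances, and the proof in [2] is the simplest known.

That proof has four steps.

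1. It uncrosses the demands of each face into the pairs $s_it_i$.
2. It builds an auxiliary demand graph on the sinks and uncrosses it by a second rule.
3. It shows that the two resulting families together dominate the original demands. This requires distinguishing four types of cuts, with a further counting argument for the last type.
4. It routes both families by Seymour's theorem, and then reroutes the flow of each face by the Okamura–Seymour theorem.

### What is new

The contribution is a simpler proof of the same theorem. The new ingredient is the distance inequality of Lemma 2, which comes from one exchange of shortest paths. It replaces the auxiliary demand graph, all of step 3, and the Okamura–Seymour theorem. The only flow results we quote are linear programming duality and Seymour's theorem. As in [2], the latter is applied only to noncrossing demands.

Several ideas are borrowed. Uncrossing demands on a face appears in [4] and [2]. The pairs $s_it_i$ are Kumar's first family, and our second orientation is modelled on his second uncrossing rule. Exchanging the ends of two intersecting shortest paths is the standard Monge argument for planar graphs.

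## 2. Standard tools

Given edge lengths $\ell:E\to\mathbb R_{\ge0}$, let $d$ be the shortest-path distance in $G$. For a multiset $K$ of pairs, put

$$
d(K)=\sum_{uv\in K}d(u,v),\qquad\text{and let}\qquad c\cdot\ell=\sum_{e\in E}c(e)\ell(e).
$$

**Duality** ([1, 6]; see [8, Chapter 70]). *$K$ is routable in $c$ if and only if $d(K)\le c\cdot\ell$ for every $\ell\ge0$.*

**Seymour's theorem** [9]. *If $G+K$ is planar and $K$ satisfies the cut condition, then $K$ is routable in $c$.*

Pairs with both ends at the same vertex contribute nothing and can be ignored in both statements.

We also use two elementary, well-known facts. Call $X\subseteq V$ *central* if both $G[X]$ and $G-X$ are connected.

**Fact A.** *If the cut condition holds for central sets, then it holds for all sets.*

*Proof.* Suppose that $X$ violates it. Over the components of $G[X]$, capacity is additive and demand is subadditive, so some component $C$ violates it. Then so does $V\setminus C$, and by the same argument so does some component $D$ of $G-C$. Every other component of $G-C$ has an edge to $C$, so $D$ is central. ∎

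**Fact B.** *If terminals $a,x,b,y$ occur in this cyclic order on a face, with coincidences allowed, then every $a$–$b$ path in $G$ shares a vertex with every $x$–$y$ path.*

*Proof.* Two disjoint such paths could be closed up through the face into two closed curves that cross exactly once. This contradicts the Jordan curve theorem. ∎

## 3. The proof

Two pairs of terminals of the same face *cross* if their four ends alternate in the cyclic order. An oriented pair $u\to v$ has *tail* $u$ and *head* $v$.

**Lemma 1 (uncrossing).** *Orient the demands of a face instance $H$ arbitrarily. On each face $F$ there is a noncrossing perfect matching $M_F$ from the tails of $H_F$ to its heads, such that $M=\bigcup_F M_F$ satisfies*

$$
\operatorname{dem}_M(X)\le\operatorname{dem}_H(X)\qquad\text{for every central }X.
$$

*If $H$ satisfies the cut condition, then $M$ is routable in $c$.*

*Proof.* While two pairs $u\to v$ and $x\to y$ of some face cross, replace them by $u\to y$ and $x\to v$. This preserves the tails and the heads.

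To see that the process stops, place the terminals of each face in order at distinct points of a circle. Each step replaces the diagonals of a convex quadrilateral by two opposite sides. The total Euclidean length therefore strictly decreases, and there are only finitely many matchings.

Suppose that a step increases the demand across a central set $X$. The number of old pairs and the number of new pairs separated by $X$ have the same parity, namely that of the number of terminals among $u,v,x,y$ that lie in $X$. So these numbers are 0 and 2, respectively. Hence $u,v$ lie on one side of the cut and $x,y$ on the other. Both sides are connected, so there is a $u$–$v$ path disjoint from an $x$–$y$ path. This contradicts Fact B.

Finally, each $M_F$ can be drawn inside $F$ without crossings, so $G+M$ is planar. The last assertion follows from Fact A and Seymour's theorem. ∎

**Lemma 2 (distance inequality).** *Let the terminals of $H_F$ be listed as in (1). Orient each demand from its end of smaller index to its end of larger index, breaking ties arbitrarily. Let $B_F$ be any perfect matching from the tails to the heads. Then, for all edge lengths,*

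$$
d(H_F)\;\le\;2\sum_{i=1}^k d(s_i,t_i)+d(B_F).
$$

*Proof.* We may assume $k\ge1$. For a terminal $u$, let $u'$ be the other terminal with the same index, and put

$$
\varphi(u)=d(s_1,u),\qquad g(u)=d(u,u')+\varphi(u)-\varphi(u').
$$

Then $g\ge0$ by the triangle inequality, and $g(s_i)+g(t_i)=2d(s_i,t_i)$.

Let $u\to v$ be a demand, with $\{u,u'\}=\{s_i,t_i\}$. The index of $v$ is at least $i$, so $s_1,s_i,v,t_i$ occur in this cyclic order. By Fact B, a shortest $s_1$–$v$ path meets a shortest $u$–$u'$ path. Exchanging their final parts at a common vertex gives an $s_1$–$u'$ walk and a $u$–$v$ walk of the same total length. Hence $\varphi(u')+d(u,v)\le\varphi(v)+d(u,u')$, that is,

$$
d(u,v)\;\le\;g(u)+\varphi(v)-\varphi(u). \tag{2}
$$

Sum (2) over the demands of $H_F$. The tails are distinct terminals and $g\ge0$, so the terms $g(u)$ contribute at most $2\sum_i d(s_i,t_i)$. Since $H_F$ and $B_F$ have the same tails and the same heads, the remaining terms contribute

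$$
\sum_{u\to v\,\in H_F}\bigl(\varphi(v)-\varphi(u)\bigr)
=\sum_{u\to v\,\in B_F}\bigl(\varphi(v)-\varphi(u)\bigr)
\le d(B_F),
$$

again by the triangle inequality. ∎

**Proof of the theorem.** Apply Lemma 1 twice.

First orient every demand from its $s$-end to its $t$-end, and call the resulting matching $A$. If $i<j$ and $p>q$, then $s_it_p$ crosses $s_jt_q$. So on each face $A$ must consist of the pairs $s_it_i$.

Next orient every demand as in Lemma 2, and call the resulting matching $B$.

By Lemma 1, each of $A$ and $B$ is routable in $c$. For any $\ell\ge0$, summing Lemma 2 over all faces and using duality gives

$$
d(H)\;\le\;2\,d(A)+d(B)\;\le\;3\,c\cdot\ell .
$$

By duality, $H$ is routable in $3c$. ∎

## 4. Two remarks

**Real data.** The theorem also holds for nonnegative real capacities and demands. Round capacities up and demands down to multiples of $1/N$, which preserves the cut condition and separability. After scaling by $N$, the proof above gives $d(H)\le3\,c\cdot\ell$ for the rounded data, with each distance weighted by its demand. Now let $N\to\infty$ and apply duality, which holds for real data.

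**Kumar's laminar families.** The $O(\log t)$ bound for general face instances in [2] rests on an intermediate statement: separable demands on a cycle have a "$(1,2)$-approximation" by noncrossing families. We did not use this statement, but it follows from the two lemmas.

Take $G$ to be the cycle, and construct $A$ and $B$ as above. Every proper segment $S$ is central, so Lemma 1 gives

$$
\operatorname{dem}_A(S)\le\operatorname{dem}_H(S),\qquad \operatorname{dem}_B(S)\le\operatorname{dem}_H(S).
$$

Give length 1 to the two edges leaving $S$ and length 0 to all other edges. Lemma 2 then reads

$$
\operatorname{dem}_H(S)\le\operatorname{dem}_B(S)+2\operatorname{dem}_A(S).
$$

These inequalities say exactly that $(B,2A)$ is a $(1,2)$-approximation in the sense of [2].
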